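\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wU}{\mathsf{U}}
\newcommand{\wD}{\mathsf{D}}
\newcommand{\wL}{\mathsf{L}}
\newcommand{\wR}{\mathsf{R}}
\newcommand{\Ngen}{N_{\rm gen}}
\newcommand{\statement}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\medskip}

\title{Regular tensor structures for conformal correlators of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known rules for counting tensor structures in conformal correlators refer to generic configurations of points. At other configurations the coefficient functions can have spurious singularities. For $n\ge3$ operators in arbitrary irreducible representations of $\Spin(d)$, $d\ge 3$, we determine at every configuration the least number of structures for which all smooth correlators have smooth coefficients. We also construct such a minimal set explicitly, without using traceless projectors or Clebsch--Gordan coefficients. The construction covers mixed-symmetry tensors, spinors and parity odd structures, and does not require $d$ to be large. At generic configurations it gives a basis. A basis without any spurious singularities exists for all spins if and only if $d\ge 2n-6$. In that range we give one, whose elements, for tensor operators, are products of determinants of embedding space building blocks.
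\end{abstract}

\section{Introduction}

Conformal field theories describe critical points and, through holography, gravity in anti-de Sitter space. Much of our non-perturbative knowledge about them comes from consistency conditions on correlation functions, and these conditions become stronger when one includes operators with spin or more than four points. Any such calculation begins by writing a correlator as
\begin{equation}
F=\sum_a f_a\,Q_a\,,
\label{expansion}
\end{equation}
where the tensor structures $Q_a$ are fixed by kinematics and the $f_a$ are conformally invariant functions.

For symmetric tensors the $Q_a$ were constructed in embedding space in \cite{CPPR}. Costa and Hansen \cite{CH} extended this to mixed symmetry. They expressed the number of parity even structures through tensor product coefficients, assuming that $d$ is large compared with the heights of the Young diagrams. An independent set had to be found in each example by testing candidates. Kravchuk and Simmons-Duffin \cite{KSD} removed the restrictions on dimension, parity and statistics. If $W$ is the tensor product of the $n$ representations of $\Spin(d)$, their count is
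\begin{equation}
\Ngen=\dim W^{\Spin(d+2-n)}\,,
\label{Ngen}
\end{equation}
with $\Spin(1)$ understood for $n>d+1$. The structures correspond to the invariant vectors, which remain to be constructed. The same paper discusses the extra conditions imposed by smoothness at degenerate configurations, with four-point functions as the main example. Explicit bases are known in special cases, for instance for three-point functions in $d=4$ \cite{EKS,HP}. For symmetric tensors, the generators, relations and counting were recently treated rigorously in \cite{BKMP}.

Two questions remain. The first is which structures to use for general representations. The second is whether $\Ngen$ of them are enough. A correlator is smooth at separated points, but the $f_a$ need not be. For example, one vector and four scalars in $d=3$ have $\Ngen=3$, yet we will see that five structures are needed to keep the $f_a$ smooth. In this paper we answer both questions for all $d\ge 3$, all $n\ge3$ and all representations. The main result is the theorem in section \ref{sec:main}.

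Several ingredients come from earlier work. The decomposition of harmonic polynomials \cite{Weyl,KV} and the range in which covariants of vectors form a free module \cite{Schwarz} are classical. Modules of structures have been used for scattering amplitudes in \cite{CGG}. Building invariants along a path of dominant weights is the idea behind the triangular web bases and light ladders of \cite{Westbury,Elias}; see \cite{BW,BER} for webs of orthogonal groups. Determinantal bases for products of two irreducible representations were found in \cite{HTW} for $GL(n)$, and in \cite{HL} for $O(n)$ in the stable range.

In section two we collect the representation theory we need. In section three we construct invariant contractions for odd orthogonal groups and prove that they form a basis. Section four turns these into tensor structures, proves the counting formula and works out examples. Section five contains final remarks, and one combinatorial lemma is proved in the appendix.

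\section{Mixed-symmetry tensors and spinors}

\subsection{Columns}

An irreducible representation (irrep) $V_\lambda$ of $\Spin(p)$ is labelled by a highest weight $\lambda$, whose entries are all integers or all half-integers. The integer parts of the $|\lambda_i|$ are the row lengths of a Young diagram, with column heights $\lambda'_1\ge\lambda'_2\ge\dots$. Define
\begin{equation}
T_\lambda=\dots\otimes\Lambda^{\lambda'_2}\otimes\Lambda^{\lambda'_1}\ (\otimes\,S)\,,
\end{equation}
where $\Lambda^h$ denotes $h$-forms and the spinor $S$ is present for half-integer $\lambda$. For even $p$, the spinor and the columns of height $p/2$ are taken with the chirality given by the sign of $\lambda_{p/2}$. Every factor is then irreducible.

We write $\alpha\le\beta$ if $\beta-\alpha$ is a sum of positive roots. The product $t_\lambda$ of the highest weight vectors spans the weight space $\lambda$ of $T_\lambda$ and generates $V_\lambda\subset T_\lambda$. All other weights of $T_\lambda$ are lower. We will write structures as linear functions on $T_\lambda$, of which only the restriction to $V_\lambda$ matters. In \cite{CH} this restriction is done by Young symmetrization and the use of null polarizations.

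The following fact will be used twice.

\statement{Lemma 1}{A product of non-zero vectors, one in each factor of $T_\lambda$, has a non-zero component in $V_\lambda$. Dually, a product of non-zero linear functions does not vanish on $V_\lambda$.}

Indeed, act on one of the vectors with a group element $g$ and take the coefficient of the highest weight vector. By irreducibility this is a non-zero analytic function of $g$. The group is connected, so the product of these functions is non-zero, and it is the coefficient of $t_\lambda$.

\subsection{Branching}
\label{sec:branching}

Let $\Spin(p-1)$ be the subgroup fixing a unit vector $e$. Then $V_\lambda$ contains exactly once each $V_\kappa$ with $\lambda_1\ge\kappa_1\ge\lambda_2\ge\dots$, where the last entry in the chain is taken in absolute value and all differences are integers. In particular $\kappa'_c$ equals $\lambda'_c$ or $\lambda'_c-1$. Define $\rho:T_\lambda\to T_\kappa$ factor by factor. Restrict a column to $e^\perp$ if it keeps its height, and contract it with $e$ otherwise. Restrict the spinor to $\Spin(p-1)$, and project on the required chiralities if $p-1$ is even.

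The coefficient of $t_\kappa$ in $\rho(u)$ is a product of non-zero linear functions. By Lemma 1, $\rho$ therefore maps $V_\kappa\subset V_\lambda$ isomorphically onto $V_\kappa\subset T_\kappa$. It annihilates $V_{\tilde\kappa}\subset V_\lambda$ unless $\tilde\kappa\le\kappa$.

A chain of such steps is a Gelfand--Tsetlin pattern $\Gamma$, and we write $\rho_\Gamma:T_\lambda\to T_\kappa$ for the composite map. Let $V_\Gamma\subset V_\lambda$ be the corresponding summand. Then $\rho_\Gamma$ maps $V_\Gamma$ isomorphically onto $V_\kappa$. It annihilates any other $V_{\tilde\Gamma}$ unless $\tilde\Gamma$ is lower than $\Gamma$ at the first step where they differ. Thus the $\rho_\Gamma$ are triangular with respect to the exact branching projectors.

\subsection{Words}
\label{sec:words}

Now let $p=2r+1$. The weights of $S$ are $s=(\pm\frac12,\dots,\pm\frac12)$, and $S\otimes S=\Lambda^0\oplus\dots\oplus\Lambda^r$. We record an ordered pair of spinor weights by a word $w$ of $r$ letters, where the $i$-th letter gives the signs of the two $i$-th entries,
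\begin{equation}
\wU=(+,+)\,,\qquad \wD=(-,-)\,,\qquad \wL=(-,+)\,,\qquad \wR=(+,-)\,.
\end{equation}
The weight $\beta$ of $w$ is the sum of the two spinor weights. Read $\wL$ and $\wR$ as left and right brackets and pair them in the usual way, ignoring $\wU$ and $\wD$. The unpaired brackets read $\wR\dots\wR\wL\dots\wL$. The \emph{height} of $w$ is $r$ minus the number of unpaired $\wR$'s. With $a$ pairs and $b$ unpaired $\wL$'s it equals
\begin{equation}
h=\#\wU+\#\wD+2a+b\,.
\label{height}
\end{equation}

Kashiwara's raising operators \cite{Kashiwara} act on a sequence of spinor weights as follows. For $i<r$, write $+$ for each $s$ with $(s_i,s_{i+1})=(\frac12,-\frac12)$ and $-$ for each $s$ with $(s_i,s_{i+1})=(-\frac12,\frac12)$. For $i=r$, write the sign of $s_r$. Cancel adjacent pairs $+-$ repeatedly. The $i$-th operator turns the rightmost surviving $-$ into $+$. On a single word the moves are
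\begin{equation}
\wL\wU\to\wU\wL,\quad \wR\wU\to\wU\wR,\quad \wD\wR\to\wR\wD,\quad \wD\wL\to\wL\wD,\quad \wD\wU\to\wL\wR\to\wU\wD
\end{equation}
on neighbouring letters, and $\wD\to\wL\to\wU$ on the last letter. They preserve the height, and the only words that cannot be raised are $\wU^h\wR^{r-h}$. Hence the words of height $h$ form the crystal of $\Lambda^h$.

Assign a word of the right height to each column of $T_\kappa$, and a spinor weight to $S$ if it is present. Call this sequence \emph{standard} if the raising operators take it to the sequence of highest weight $\kappa$. The standard sequences form the crystal of $V_\kappa$. They are the Kashiwara--Nakashima tableaux \cite{KN,Lecouvey} in a different notation, close to that of \cite{Kwon}.

Finally, a sequence of spinor weights $s^{(1)},s^{(2)},\dots$ is \emph{admissible at} $\nu$ if all the partial sums $\nu+s^{(1)}+\dots+s^{(i)}$ are dominant. Given dominant weights $\nu,\kappa_1,\dots,\kappa_n$, a \emph{path} is a concatenation of standard sequences for $\kappa_1,\dots,\kappa_n$ which is admissible at $\nu$ and has total weight $-\nu$. Kashiwara's tensor product theorem \cite{Kashiwara} states that
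\begin{equation}
\#\,\text{paths}=\dim\Hom_{\Spin(2r+1)}\big(V_\nu\otimes V_{\kappa_1}\otimes\dots\otimes V_{\kappa_n},\CC\big)\,.
\label{pathcount}
\end{equation}

\section{Invariant contractions}

In this section we turn each path into an invariant. We write elements of $T_\nu$ as polynomials in Grassmann vectors $\xi_c$, of degree $\nu'_c$ in $\xi_c$ and with values in $S$ if $\nu$ is half-integer. A linear function of an $h$-form is written as a polynomial of degree $h$ in a Grassmann vector $\Theta$. Overall signs and non-zero constants will never matter.

\subsection{Elementary steps}
\label{sec:steps}

Let $w$ be a word of height $h$ and weight $\beta$ which is admissible at $\nu$, and put $\sigma=\nu+\beta$. We define a covariant map $\Phi_{\nu,w}:T_\nu\otimes\Lambda^h\to T_\sigma$.

The \emph{level} of a bracket in position $i$ is the integer part of $\nu_i$. Levels decrease weakly along the word, and admissibility implies
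\begin{equation}
\begin{gathered}
\text{within each level all $\wR$'s precede all $\wL$'s,}\\
\text{if $\nu$ is integer there is no $\wL$ of level $0$.}
\end{gathered}
\label{adm}
\end{equation}
Call a bracket \emph{early} if no unpaired $\wL$ stands at or before its position, and \emph{late} otherwise. Every pair is entirely early or entirely late. All early $\wL$'s and all late $\wR$'s are paired. For $c\ge1$ set
\begin{equation}
a_c=\#\{\text{early $\wL$'s of level $c$}\}+\#\{\text{late $\wR$'s of level $c-1$}\}\,.
\end{equation}
By \eqref{adm} there is no early $\wL$ of level $0$, so $\sum_c a_c=a$. Now define
\begin{equation}
\Phi_{\nu,w}=\prod_{c\ge1}\big(\Theta\cdot\xi_c\big)^{q_c}\big(\Theta\cdot\partial_{\xi_c}\big)^{p_c}\,,\qquad
\min(p_c,q_c)=a_c\,,\quad q_c-p_c=\sigma'_c-\nu'_c\,,
\label{step}
\end{equation}
with one of the following modifications, which takes care of the $b$ unpaired $\wL$'s.
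\begin{enumerate}
\item[(I)] If $\nu$ is half-integer, multiply by $(\Theta\cdot\gamma)^b$, acting on the spinor index.
\item[(II)] If $\nu$ is integer and $b$ is even, increase both $p_1$ and $q_1$ by $b/2$.
\item[(III)] If $\nu$ is integer and $b$ is odd, use instead $p_1=(b-1)/2$ and $q_1=p_1+2r+1-\nu'_1-\sigma'_1$, and afterwards take the Hodge dual in $\xi_1$.
\end{enumerate}
Suppose that $\nu$ is integer and $b>0$. The number of brackets of level $0$ is $z=r-\max(\nu'_1,\sigma'_1)$. They are all late $\wR$'s, and so no early $\wL$ has level $1$. Therefore
\begin{equation}
a_1=z\qquad(\nu\text{ integer},\ b>0)\,.
\label{a1}
\end{equation}
With this and \eqref{height}, the degree in $\Theta$ is $h$ in all three cases.

For a single spinor weight $s$ with $\sigma=\nu+s$ dominant, define $\Phi_{\nu,s}:T_\nu\otimes S\to T_\sigma$ by
\begin{equation}
u\otimes\chi\ \mapsto\ \prod_c\big(\gamma\cdot\partial_{\xi_c}\big)^{\nu'_c-\sigma'_c}\,u\,\chi
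\qquad\text{or}\qquad
\Big\langle u,\prod_c\big(\gamma\cdot\xi_c\big)^{\sigma'_c-\nu'_c}\chi\Big\rangle\,,
\label{spinstep}
\end{equation}
for integer or half-integer $\nu$, respectively. Here $\langle\,,\rangle$ is the invariant pairing of spinors.

\subsection{A basis of invariants}

Let $X=(w_1,\dots,w_N)$ be a path, with one entry for each factor of $T_{\kappa_1}\otimes\dots\otimes T_{\kappa_n}$. Let $\nu_0=\nu,\nu_1,\dots,\nu_N=0$ be the weights that it visits. Composing the elementary steps gives an invariant
\begin{equation}
\Phi_X=\Phi_{\nu_{N-1},w_N}\circ\dots\circ\Phi_{\nu_0,w_1}:\ T_\nu\otimes T_{\kappa_1}\otimes\dots\otimes T_{\kappa_n}\to\CC\,.
\end{equation}

\statement{Proposition}{The $\Phi_X$ restrict to a basis of the invariant linear functions on $V_\nu\otimes V_{\kappa_1}\otimes\dots\otimes V_{\kappa_n}$.}

Because of \eqref{pathcount} we only have to prove linear independence. We shall evaluate the $\Phi_X$ on Lusztig's canonical basis, and need the following facts from \cite[\S\S27.1--27.3]{Lusztig}. They are specialized to $q=1$, with the tensor factors ordered to match the crystal rule above (see also the summary in \cite{BGL}). Each irrep has a canonical basis of weight vectors labelled by its crystal. A tensor product of irreps has a basis $v_1\diamond\dots\diamond v_N$, labelled by the product crystal, with two properties.
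\begin{enumerate}
\item[(L1)] The difference $v_1\diamond\dots\diamond v_N-v_1\otimes\dots\otimes v_N$ is a combination of other products of basis vectors with the same total weight. In each of them, the last partial sum of weights that differs from that of $v_1\otimes\dots\otimes v_N$ is higher.
\item[(L2)] The elements in crystal components of highest weight $\ge\lambda$ span the sum of the isotypic components of highest weight $\ge\lambda$. Modulo the higher ones, the elements of a crystal component of highest weight $\lambda$ are the canonical basis of a copy of $V_\lambda$.
\end{enumerate}
Write $v_w$ for the canonical basis of $\Lambda^h$ or $S$. Define the \emph{symbol} $\ell_{\nu,w}(u)$ to be the coefficient of $t_\sigma$ in $\Phi_{\nu,w}(t_\nu\otimes u)$. The appendix proves

\statement{Lemma 2}{The words of given height and weight have a total order such that, whenever $w$ is admissible at $\nu$, one has $\ell_{\nu,w}(v_w)\neq0$ and $\ell_{\nu,w}(v_{\tilde w})=0$ for $\tilde w\succ w$.}

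The same holds for a spinor step, where the weight spaces are one-dimensional. In the first case of \eqref{spinstep} the gamma matrices flip the negative entries of $s$ and produce the highest weight spinor. In the second case they flip the positive entries and produce its dual.

Now take weight vectors $u_1,\dots,u_N$ and put $\tau_i=\nu+{\rm wt}(u_1)+\dots+{\rm wt}(u_i)$. After $i$ steps we are in $T_{\nu_i}$. Hence
\begin{equation}
\Phi_X(t_\nu\otimes u_1\otimes\dots\otimes u_N)=
\begin{cases}
0 & \text{unless $\tau_i\le\nu_i$ for all $i$}\,,\\
\prod_i\ell_{\nu_{i-1},w_i}(u_i) & \text{if $\tau_i=\nu_i$ for all $i$}\,.
\end{cases}
\label{support}
\end{equation}
For a second path $\tilde X$, let $v_{\tilde X}$ be the tensor product of the $n$ elements of the $\diamond$ bases labelled by its standard sequences. By (L2) it lies in $V_{\kappa_1}\otimes\dots\otimes V_{\kappa_n}$.

Refine $\le$ to a total order on weights, and compare sequences of weights lexicographically, starting from the end. By (L1), the leading term of $v_{\tilde X}$ has $(\tau_i)=(\tilde\nu_i)$, and all other terms have larger $(\tau_i)$. By \eqref{support}, $\Phi_X(t_\nu\otimes v_{\tilde X})$ vanishes if $(\tilde\nu_i)$ is larger than $(\nu_i)$. If the two sequences agree, only the leading term contributes, and it gives $\prod_i\ell_{\nu_{i-1},w_i}(v_{\tilde w_i})$. By Lemma 2 the matrix $\Phi_X(t_\nu\otimes v_{\tilde X})$ is therefore triangular with non-zero diagonal. This proves the proposition.

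\subsection{Determinants}
\label{sec:det}

Without spinors, $\Phi_X$ is a product of one factor for each $\xi_c$. To evaluate it on decomposable forms, attach a vector $u_\alpha$ to each wedge and a vector $u_\beta$ to each contraction acting on $\xi_c$. The initial column of $T_\nu$ counts as a string of wedges. By Wick's theorem the factor is $\pm\det M$, where
\begin{equation}
M_{\alpha\beta}=\begin{cases}u_\alpha\cdot u_\beta&\text{if the wedge $\alpha$ acts before the contraction $\beta$}\,,\\0&\text{otherwise}\,.\end{cases}
\end{equation}
Each column of $T_{\kappa_i}$ is then antisymmetrized, which the Grassmann polarization $\Theta$ does automatically. Hodge stars occur only for $c=1$. Moving a star to the end interchanges the wedges and contractions that it passes, and two stars cancel. A leftover star amounts to $2r+1$ final contractions with an orthonormal basis. It borders the determinant and produces one $\epsilon$-tensor.

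\section{Correlation functions}

\subsection{Degenerate configurations}

Consider $n\ge3$ operators at distinct points of $S^d$, $d\ge3$, with arbitrary dimensions and spins $\lambda_1,\dots,\lambda_n$. We assume that the number of spinors is even, and set $W=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$. By a correlator, or a structure, we mean a smooth function that is covariant under the connected conformal group. Invariant functions refer to the same group.

We call a set of structures \emph{complete at} a configuration $x$ if, near $x$, every correlator has an expansion \eqref{expansion} with smooth invariant coefficients. Let $N(x)$ be the least size of such a set.

Let $j$ be the dimension of the smallest round sphere through the $n$ points, or $j=d-1$ if there is none smaller than $S^d$. Put
\begin{equation}
m=d-j\,,\qquad k=n-2-j\,,\qquad r=\lfloor m/2\rfloor\,.
\end{equation}
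Send $x_1$ to the origin and $x_n$ to infinity. After relabelling, $x_2,\dots,x_{j+1}$ are linearly independent. Let $\Omega$ be the open set of all configurations with this property.

On $\Omega$ we can use a dilatation to set $|x_2|=1$, and a rotation to bring the Gram--Schmidt frame $e_1,\dots,e_j$ of these vectors to a fixed position. The group that remains is $\Spin(m)$. It acts only on the components $y_1,\dots,y_k\in\RR^m$ of the other points orthogonal to the frame. Correlators on $\Omega$ are thus the same as smooth $\Spin(m)$-covariant functions on this slice, with values in $W^*$. For $m\ge2$ the configuration $x$ lies at $y=0$.

\subsection{Counting and construction}
\label{sec:main}

Let $\mathcal H$ be the set of Young diagrams $\mu$ with
\begin{equation}
\mu'_1\le k\,,\qquad \mu'_1+\mu'_2\le m\,,\qquad \mu'_1<m\,.
\end{equation}
Let $K_\mu$ be the space of traceless tensors of shape $\mu$ in $m$ dimensions. Let $D_\mu(k)$ be the number of semistandard tableaux of shape $\mu$ with entries in $\{1,\dots,k\}$.

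Our structures are labelled by three pieces of data. They use the group $\Spin(2r+1)$, which acts on $\RR^m$ for odd $m$ and on $\RR^m\oplus\RR e_j$ for even $m$.
\begin{enumerate}
\item A semistandard tableau $Y$ in the letters $y_1<\dots<y_k$, with a further largest letter $e_j$ if $m$ is even. The boxes filled with $y$'s must form a diagram in $\mathcal H$. The first two columns of $Y$ must together have at most $2r+1$ boxes. Take the wedge product of the vectors in each column, and the Hodge dual of the first column if its height exceeds $r$. This gives a tensor $y_Y\in T_\nu$, where $\nu$ is the resulting shape.
\item For each operator, a pattern $\Gamma_i$ leading from $\lambda_i$ to a highest weight $\kappa_i$ of $\Spin(2r+1)$, along $e_1,e_2,\dots$.
\item A path $X$ for $\nu,\kappa_1,\dots,\kappa_n$.
\end{enumerate}
For polarizations $u_i\in V_{\lambda_i}$ define
\begin{equation}
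Q_{Y,\Gamma,X}=\Phi_X\big(y_Y\otimes\rho_{\Gamma_1}u_1\otimes\dots\otimes\rho_{\Gamma_n}u_n\big)\,.
\label{Q}
\end{equation}
For $m=1$ there is only the empty tableau, every $T_{\kappa_i}$ is one-dimensional, and $\Phi_X$ is simply the product.

\medskip\noindent\textbf{Theorem.} {\itshape For every configuration $x$ and all irreps $\lambda_1,\dots,\lambda_n$:
\begin{enumerate}
\item[(a)] The least number of structures that is complete at $x$ is
\begin{equation}
N(x)=\sum_{\mu\in\mathcal H}D_\mu(k)\,\dim\big(K_\mu\otimes W\big)^{\Spin(m)}\,.
\label{Nx}
\end{equation}
\item[(b)] There are exactly $N(x)$ structures \eqref{Q}. Every correlator on $\Omega$ is a combination of them with coefficients that are smooth on $\Omega$.
\item[(c)] The equality $N(x)=\Ngen$ holds for all choices of irreps if and only if
\begin{equation}
j\ge\min\,(2n-5-d,\ d-1)\,.
\label{criterion}
\end{equation}
Whenever $N(x)=\Ngen$, the coefficients in (b) are unique.
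\end{enumerate}}

A generic configuration satisfies \eqref{criterion}, so \eqref{Q} always provides a basis with the count \eqref{Ngen}. At the other extreme, points on a circle have $j=1$, and then $\Omega$ is the whole configuration space. This gives the following global statement.

\statement{Corollary}{The structures \eqref{Q} with $m=d-1$ and $k=n-3$ form a smallest set that is complete everywhere. A basis without spurious singularities exists for all spins if and only if $d\ge2n-6$, and in that case this set is one.}

Thus such a basis exists for three and four points in every $d\ge3$, for five points in $d\ge4$, and for six points in $d\ge6$.

\subsection{Proof of the theorem}

If $m=1$, the remaining group acts trivially and $N(x)=\Ngen=\dim W$. The structures \eqref{Q} are a basis of $W^*$ by section \ref{sec:branching}, and all three claims follow. From now on $m\ge2$.

\subsubsection{Reduction to polynomials}

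Let $R=\CC[y_1,\dots,y_k]$. Let $A\subset R$ be the ring of $SO(m)$ invariants and $A_+$ its ideal of positive degree. Let
\begin{equation}
M=(R\otimes W^*)^{\Spin(m)}
\end{equation}
be the module of polynomial covariants, which is finitely generated over $A$. By induction on the degree, homogeneous elements that span $M/A_+M$ generate $M$.

For a linear action of a compact group, every smooth covariant is a combination of polynomial covariants with smooth invariant coefficients \cite{Poenaru}. An invariant partition of unity extends this to invariant open subsets, such as our slice. Generators of $M$ are therefore complete on all of $\Omega$.

Conversely, expand a correlator in $y$ at $x$, keeping the other coordinates fixed, and reduce modulo $A_+$. This defines a surjective linear map $\pi$ to $M/A_+M$, with $\pi(fQ)=f(x)\pi(Q)$ for invariant $f$. The image of a set that is complete at $x$ must therefore span $M/A_+M$. It follows that
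\begin{equation}
N(x)=\dim M/A_+M\,.
\end{equation}

The ring $A$ is generated by the products $y_a\cdot y_b$ and the determinants $\epsilon(y_{a_1},\dots,y_{a_m})$. In terms of Schur modules, $R=\bigoplus_\mu S_\mu(\CC^m)\otimes S_\mu(\CC^k)$. Dividing by the $y_a\cdot y_b$ replaces $S_\mu(\CC^m)$ by its traceless part $K_\mu$, which is non-zero precisely when $\mu'_1+\mu'_2\le m$ \cite{Weyl,KV}.

The determinants span the summand whose diagram is a single column of height $m$. The product of a determinant with any $y_a$ already lies in the ideal of the $y_a\cdot y_b$, as one sees by contracting $y_a$ into $y_{a_1}\wedge\dots\wedge y_{a_m}$ and dualizing. Hence dividing by the determinants removes just this one summand, and
\begin{equation}
M/A_+M=\bigoplus_{\mu\in\mathcal H}S_\mu(\CC^k)\otimes\Hom_{\Spin(m)}(K_\mu\otimes W,\CC)\,.
\label{quotient}
\end{equation}
This proves (a).

\subsubsection{The structures give a basis of the quotient}

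Let $L_\mu=\bigotimes_c\Lambda^{\mu'_c}(\CC^m)$, which contains $K_\mu$. For a semistandard tableau $Y_0$ of shape $\mu$ in the letters $y_a$, let $y_{Y_0}\in L_\mu$ be the product of its wedged columns.

Its components are products of minors. They lie in those summands of $R$ whose diagram has $|\mu|$ boxes and is at most $\mu$ in dominance order. By $GL(m)\times GL(k)$ covariance, the part in the summand $\mu$ is the canonical tensor of $S_\mu(\CC^m)$ times the vector of $S_\mu(\CC^k)$ labelled by $Y_0$. The latter vectors form a basis. By triangularity, (b) reduces to the following claim: for each $\mu\in\mathcal H$, the invariant functions on $L_\mu\otimes W$ that appear in \eqref{Q} restrict to a basis on $K_\mu\otimes W$.

The proposition and section \ref{sec:branching} together show that, for each $\nu$, the functions $\Phi_X\circ(1\otimes\rho_{\Gamma_1}\otimes\dots\otimes\rho_{\Gamma_n})$ restrict to a basis of
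\begin{equation}
B_\nu=\Hom_{\Spin(2r+1)}(V_\nu\otimes W,\CC)\,.
\end{equation}
If $m$ is odd, the Hodge star (when it is needed) identifies $K_\mu\subset L_\mu$ with $V_\nu\subset T_\nu$. This proves the claim for odd $m$.

If $m$ is even, decompose $W$ under $\Spin(m+1)$ to get
\begin{equation}
\Hom_{\Spin(m)}(K_\mu\otimes W,\CC)=\bigoplus_\nu\Hom_{SO(m)}(K_\mu,V_\nu)\otimes B_\nu\,.
\label{frobenius}
\end{equation}
Each $V_\nu$ extends to $O(m+1)$ in two ways, which differ by the determinant. Their diagrams $\hat\nu$ are $\nu$ itself and $\nu$ with the height of its first column replaced by $m+1-\nu'_1$. The space $\Hom_{SO(m)}(K_\mu,V_\nu)$ is the direct sum of the two corresponding spaces of $O(m)$-covariant maps.

By the branching rule for $O(m+1)\supset O(m)$, such a space is one-dimensional if $\hat\nu$ is obtained from $\mu$ by adding at most one box to each column, and is zero otherwise. These $\hat\nu$ are exactly the allowed shapes of $Y$. For each of them our construction supplies a map $K_\mu\to T_\nu$, by wedging with $e_j$ and dualizing.

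This map is injective on each column. The space $K_\mu$ contains a non-zero product vector, namely a highest weight vector of $SO(m)$. By Lemma 1, the component of the map in $V_\nu$ is then non-zero. Its other components have lower highest weight. Our functions are therefore triangular with respect to \eqref{frobenius}, with a basis in each diagonal block. This proves the claim, and hence (b).

\subsubsection{When the generic number suffices}

The generic orbit in the space of $y$'s is closed, so the rank of $M$ is the number of invariants in $W$ of the generic stabilizer. This is $\Ngen$. Hence $N(x)=\Ngen$ if and only if $M$ is free. In that case the structures are linearly independent at generic points, and the coefficients are unique by continuity.

Graded direct summands of free modules are free, and every irrep of $SO(m)$ occurs in a tensor irrep of $SO(d)$. So $M$ is free for all choices of irreps if and only if $R$ is free over $A$. We decide this by looking at the zero set $\mathcal Z$ of $A_+$. It consists of the $k$-tuples that span a null subspace, and those spanning a subspace of dimension $i$ form a set of dimension
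\begin{equation}
i(m-i)-\tfrac12\,i(i+1)+ik\,,\qquad i\le\min(k,r)\,.
\end{equation}
This expression increases with $i$.

For $k\le m$ the generic orbit has dimension $mk-\frac12k(k+1)$. This equals $\dim\mathcal Z$ if $k\le r$. For $r<k\le m$, $\dim\mathcal Z$ exceeds it by
\begin{equation}
\binom{k+r+1-m}{2}\,,
\end{equation}
which vanishes precisely when $2k\le m+1$. For $k>m$ the dimension of the generic orbit stays constant, while $\dim \mathcal Z$ keeps growing.

If $2k\le m+1$, then $k<m$, and the $y_a\cdot y_b$ generate $A$ and form a regular sequence. So $R$ is free over $A$. If $2k>m+1$, the fibre $\mathcal Z$ is larger than the generic fibre, so $R$ is not free. Since $2k\le m+1$ means $j\ge2n-5-d$, this proves (c).

\subsection{Tensor structures in embedding space}

For tensor operators it is easy to return to the notation of \cite{CH}. Let $P_{ij}=-2P_i\cdot P_j$, and for any two polarizations define
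\begin{equation}
\begin{aligned}
H_{il}&=P_{il}\,\Theta_i\cdot\Theta_l+2(P_l\cdot\Theta_i)(P_i\cdot\Theta_l)\,,\\
V_{i,ab}&=\frac{(P_a\cdot\Theta_i)(P_i\cdot P_b)-(P_a\cdot P_i)(P_b\cdot\Theta_i)}{P_a\cdot P_b}\,.
\end{aligned}
\end{equation}
Evaluating these on the Poincar\'e section with $x_1=0$ and $x_n=\infty$ gives, for $i,l,a,b\ne n$ and $i\neq l$,
\begin{equation}
\begin{gathered}
\theta_i\cdot\theta_l=\frac{H_{il}-2V_{i,ln}V_{l,in}}{P_{il}}\,,\qquad
\theta_i\cdot\theta_n=\frac{H_{in}}{P_{in}}\,,\qquad
\theta_i\cdot x_a=\frac{V_{i,an}-V_{i,1n}}{P_{in}}\,,\\
\theta_n\cdot x_a=\frac{P_{1a}V_{n,a1}}{P_{1n}P_{an}}\,,\qquad
(x_a-x_b)^2=\frac{P_{ab}}{P_{an}P_{bn}}\,.
\end{gathered}
\end{equation}
The $d$-dimensional $\epsilon$-tensor is proportional to $\epsilon(P_1,P_n,\dots)/P_{1n}$, and powers of the $P_{ij}$ restore the scaling dimensions.

For $j=1$ there is at most one branching step, which only produces factors $\theta_i\cdot e_1$. By section \ref{sec:det}, each tensor structure in the corollary is therefore a product of determinants in these building blocks, with at most one $\epsilon$-tensor.

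\subsubsection{Example: Hook-Spin 2-Vector in five dimensions}

Take $n=3$ and $d=5$, so that $m=4$, $k=0$ and $r=2$. There is no branching, and $Y$ is a row of $q$ letters $e=e_1$. Let $\theta,z_1$ be the polarizations of the two columns of the hook. Let $z_2$ and $z_3$ be those of the spin 2 operator and the vector. We treat the operators in the order $3,2,1$.

The words of height one are $\wU\wR<\wR\wU<\wR\wL<\wR\wD<\wD\wR$. A pair of them is standard if it is weakly decreasing in this order and is not $(\wR\wL,\wR\wL)$. The path must reach the weight $(2,1)$ before the hook, whose words are then $\wD\wR,\wD\wD$.

Table \ref{tab} lists all paths. The seven parity even structures split as $1+4+2$ for $q=0,2,4$, in agreement with table 1 of \cite{CH}. The other two are parity odd. No test of linear independence is needed.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|l}
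$q$&vector&spin 2&structure\\\hline
0&$\wU\wR$&$\wR\wU,\wU\wR$&$(z_3\cdot\theta)(z_2\cdot\theta)(z_2\cdot z_1)$\\
2&$\wD\wR$&$\wR\wU,\wU\wR$&$(e\cdot z_3)(e\cdot\theta)(z_2\cdot\theta)(z_2\cdot z_1)$\\
2&$\wU\wR$&$\wD\wR,\wR\wU$&$(z_3\cdot z_2)(e\cdot\theta)(z_2\cdot\theta)(e\cdot z_1)$\\
2&$\wR\wU$&$\wD\wR,\wU\wR$&$(e\cdot z_2)(e\cdot\theta)(z_3\cdot\theta)(z_2\cdot z_1)$\\
2&$\wR\wU$&$\wR\wD,\wR\wU$&$[(e\cdot z_2)(z_3\cdot\theta)-(z_3\cdot z_2)(e\cdot\theta)](z_2\cdot\theta)(e\cdot z_1)$\\
4&$\wD\wR$&$\wD\wR,\wR\wU$&$(e\cdot z_3)(e\cdot z_2)(e\cdot\theta)(z_2\cdot\theta)(e\cdot z_1)$\\
4&$\wR\wU$&$\wD\wR,\wD\wR$&$(e\cdot z_2)^2(e\cdot\theta)(z_3\cdot\theta)(e\cdot z_1)$\\
1&$\wR\wU$&$\wR\wL,\wU\wR$&$\epsilon(e,z_3,z_2,\theta,\theta)(z_2\cdot z_1)$\\
3&$\wR\wU$&$\wD\wR,\wR\wL$&$(e\cdot z_2)\,\epsilon(e,z_3,z_2,\theta,\theta)(e\cdot z_1)$
\end{tabular}
\caption{The nine structures for a hook, a spin 2 operator and a vector in $d=5$.}
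\label{tab}
\end{table}

\subsubsection{Example: Five points in four dimensions}

This is the borderline case $d=2n-6$, with $m=3$ and $k=2$. The spin $q$ irrep of $SO(3)$ arises from $\mu=(q)$ and $\mu=(q,1)$, with total multiplicity $(q+1)+q$. Hence \eqref{Nx} gives $\dim W=\Ngen$. For one spin 2 operator and four scalars the regular basis is
\begin{equation}
(z\cdot e)^2,\quad (z\cdot e)(z\cdot y_a),\quad (z\cdot y_a)(z\cdot y_b),\quad (z\cdot e)\,E,\quad (z\cdot y_a)\,E\,,
\end{equation}
where $E=\epsilon(z,e,y_1,y_2)$ and $1\le a\le b\le2$. These are $1+2+3+1+2=9$ structures.

\subsubsection{Example: Any number of points in three dimensions}

For points on a circle we have $m=2$, and $\mathcal H$ consists of single rows. For $n\ge4$ operators of spins $l_i$, formula \eqref{Nx} becomes
\begin{equation}
N=\sum_{h_1=-l_1}^{l_1}\dots\sum_{h_n=-l_n}^{l_n}\binom{|h_1+\dots+h_n|+n-4}{n-4}\,.
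\end{equation}
For $n=4$ this is $\Ngen=\prod_i(2l_i+1)$. For $n\ge5$ it is strictly larger, unless all operators are scalars. One vector and four scalars need the five structures $z\cdot e$, $z\cdot y_a$ and $\epsilon(z,e,y_a)$, instead of three. Five vectors need $593$ structures, instead of $243$.

\section{Concluding remarks}

The number of tensor structures that a conformal correlator needs depends on the configuration of its points. The familiar count is its generic value. We computed this number everywhere and gave structures that attain it, for arbitrary representations and in any dimension $d\ge3$. For $d<2n-6$ and general spins one has to choose between a basis with spurious singularities and a larger set that obeys relations. The theorem provides both. It also shows that a basis which is regular for all spins cannot be found near configurations that violate \eqref{criterion}.

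We considered distinct, non-conserved operators at separated Euclidean points. Permutation symmetry and conservation impose further linear conditions on the coefficient functions, which we have not solved. It would be useful to know how permutations act on the paths. It would also be useful to have the relations among the structures \eqref{Q} in closed form when $N(x)>\Ngen$, starting with five points in three dimensions.

\appendix

\section{Proof of Lemma 2}

Use a basis $\varepsilon_i,\varepsilon_{\bar\imath},\varepsilon_0$ of $\CC^{2r+1}$, in which $\varepsilon_i$ and $\varepsilon_{\bar\imath}$ are dual null vectors. Put $\omega_i=\varepsilon_i\wedge\varepsilon_{\bar\imath}$. Fix a height $h$ and a weight $\beta$. Let $Z$ be the set of positions of the brackets. Let $\varepsilon_\beta$ be the wedge product of the $\varepsilon_i$ at the letters $\wU$ and the $\varepsilon_{\bar\imath}$ at the letters $\wD$.

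For words of weight $\beta$, write $\tilde w\ge w$ if every initial segment of $\tilde w$ contains at most as many $\wL$'s as that of $w$. This is the order $\ge$ on the first spinor weights. Let $\succ$ be any total order that refines it, and in which words with fewer $\wL$'s are higher. At fixed height $2a+b$ is fixed, so more $\wL$'s means larger $b$. We put $f=\lfloor b/2\rfloor$.

\subsection{An explicit substitute for the canonical basis}

For each word $w$ choose a set $J$ of $f$ of its unpaired $\wL$'s, and define
\begin{equation}
g_w=\varepsilon_\beta\wedge\varepsilon_0^{\,b-2f}\wedge\prod_{\text{pairs }(i,l)}(\omega_i-\omega_l)\wedge\prod_{u\in J}\omega_u\ \in\Lambda^h\,.
\end{equation}
We claim that
\begin{equation}
v_w=c_w\,g_w+\text{a combination of the $g_{\tilde w}$ with $\tilde w>w$}\,,\qquad c_w\neq0\,.
\label{gv}
\end{equation}

To see this, identify $S\otimes S$ with ${\rm End}(S)$. Let $\Sigma_i$ act on a spinor of weight $s$ as $2s_i$, and let $\gamma_\beta$ be the product of gamma matrices corresponding to $\varepsilon_\beta$. The product vector labelled by a word is proportional to $\gamma_\beta\prod_{i\in Z}(1\pm\Sigma_i)$, with $+$ for $\wR$ and $-$ for $\wL$.

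For $K\subset Z$, the matrix $\gamma_\beta\prod_{i\in K}\Sigma_i$ represents the form $\varepsilon_\beta\prod_K\omega_i$. It equally represents the Hodge dual $\varepsilon_\beta\,\varepsilon_0\prod_{Z\setminus K}\omega_i$. The constants involved are non-zero and depend only on $\beta$ and $|K|$. The matrix lies in $\Lambda^t$, where $t$ is the smaller of the two degrees. Now consider
\begin{equation}
\hat g_w=\gamma_\beta\prod_{\text{unpaired }\wR}(1+\Sigma_i)\prod_{\text{pairs }(i,l)}(\Sigma_i-\Sigma_l)\prod_{u\in J'}\Sigma_u\,,
\end{equation}
where $J'=J$ for even $b$, and $J'$ is the complement of $J$ among the unpaired $\wL$'s for odd $b$.

Expand the first product, which has $r-h$ factors, and take a term containing $i$ of its $\Sigma$'s. For even $b$ its two degrees are $h+2i$ and $h+1+2(r-h-i)$. For odd $b$ they are $h+1+2i$ and $h+2(r-h-i)$. Hence $\hat g_w\in\bigoplus_{t\ge h}\Lambda^t$, and its component in $\Lambda^h$ is a non-zero multiple of $g_w$.

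On the other hand, expand $\hat g_w$ in product vectors. The word $w$ has a non-zero coefficient. All other words that appear arise from $w$ by turning pairs $\wL\dots\wR$ into $\wR\dots\wL$, or unpaired $\wL$'s into $\wR$'s, so they are higher than $w$. By (L1) the same is true of the expansion in the $\diamond$ basis. By (L2), projecting on $\Lambda^h$ expresses $g_w$ as a non-zero multiple of $v_w$ plus higher $v_{\tilde w}$. Inverting this triangular system gives \eqref{gv}.

It is therefore enough to prove Lemma 2 with $g_w$ in place of $v_w$.

\subsection{The symbols}

Let $\theta_i,\theta_{\bar\imath},\theta_0$ be the components of $\Theta$. Let $\theta_\beta$ be the monomial dual to $\varepsilon_\beta$, and define
\begin{equation}
o_i=\theta_i\theta_{\bar\imath}\,,\qquad O_c=\sum_{i\in Z,\ {\rm level}(i)\ge c}o_i\,.
\end{equation}

To take $\varepsilon_1\wedge\dots\wedge\varepsilon_{\nu'_c}$ to $\varepsilon_1\wedge\dots\wedge\varepsilon_{\sigma'_c}$, the operator \eqref{step} must add or remove the vectors by which the two differ. Over all columns this produces $\theta_\beta$. It must also remove and restore $\min(p_c,q_c)$ of the common vectors, and all choices contribute equally. In the presence of $\theta_\beta$ this produces $O_c^{\min(p_c,q_c)}$.

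The matrix element of $(\Theta\cdot\gamma)^b$ in the highest weight spinor gives $O_0^f\,\theta_0^{\,b-2f}$. In case (III), the form to be reached before dualizing is $\varepsilon_1\wedge\dots\wedge\varepsilon_{\sigma'_1}\wedge\varepsilon_0\wedge\prod_{i>\sigma'_1}\omega_i$. Altogether, up to non-zero constants,
\begin{equation}
\ell_{\nu,w}=\theta_\beta\,\theta_0^{\,b-2f}\prod_{c\ge2}O_c^{a_c}\times
\begin{cases}
O_1^{a_1}\,O_0^f&\text{(I)}\,,\\
O_1^{a_1+f}&\text{(II)}\,,\\
O_1^f\prod_{{\rm level}(i)=0}o_i&\text{(III)}\,.
\end{cases}
\end{equation}

\subsection{Triangularity}

To evaluate $\ell_{\nu,w}(g_{\tilde w})$, treat the $\omega_i$ as commuting variables and replace $o_i$ by $\partial/\partial\omega_i$. Then $O_c$ becomes a derivation. It acts on a product of linear factors in disjoint variables, namely the pair factors $\omega_i-\omega_l$ and the $\tilde f$ single factors $\omega_u$ of $\tilde w$.

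On a pair factor, $O_c$ gives $1$ if ${\rm level}(i)\ge c>{\rm level}(l)$, in which case we say that the pair \emph{covers} $c$. On a single factor it gives $1$ if ${\rm level}(u)\ge c$. In all other cases it gives $0$. In particular, no cancellations occur.

Suppose that $\ell_{\nu,w}(g_{\tilde w})\ne0$. We first show that $\tilde f\ge f$, and that for $\tilde f=f$ the following holds:
\begin{equation}
\text{the pairs of $\tilde w$ can be labelled, $a_c$ of them by $c$, so that each covers its label.}
\label{cover}
\end{equation}
\begin{enumerate}
\item[(I)] The operator $O_0$ acts only on single factors, so both statements are immediate.
\item[(II)] For $b=0$ they are immediate as well. For $b>0$, \eqref{a1} shows that there are $z+f$ operators $O_1$. At most $z$ pairs can end at level $0$. So at least $f$ of the $O_1$ act on single factors, and if $\tilde f=f$ all the remaining operators act on pairs.
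\item[(III)] Since $o_i^2=0$, we may replace $O_1^f$ by $O_0^f$. Hence $\tilde f\ge f$, and if $\tilde f=f$ these operators remove all single factors. The $z$ derivatives at level $0$ must then act on $z$ different pairs. Each of these has its other end at a higher level, so it covers $1$. These derivatives therefore act as $(-1)^zO_1^z/z!$, and \eqref{cover} follows from \eqref{a1}.
\end{enumerate}

For $\tilde w=w$ such a labelling exists. Label each early pair by the level of its $\wL$, and each late pair by one more than the level of its $\wR$. By \eqref{adm} each pair covers its label, and in case (II) the single factors have level at least $1$. Hence $\ell_{\nu,w}(g_w)\neq0$.

If $\tilde f>f$, then $\tilde w$ has more $\wL$'s than $w$, and so $\tilde w\prec w$. It remains to show that $\tilde f=f$ and \eqref{cover} imply $\tilde w\le w$. In this case both words have the same number of $\wL$'s. Let $N_c(w)$ be the number of $\wL$'s of level at least $c$. There are two possibilities for each $c\ge1$.

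First suppose that all these $\wL$'s of $w$ are early. Then there are at least $N_c(w)$ labels $\ge c$. The corresponding pairs of $\tilde w$ begin at levels $\ge c$, so $N_c(\tilde w)\ge N_c(w)$.

Otherwise, all $\wR$'s of $w$ below level $c$ are late, and each supplies a label $\le c$. The corresponding pairs of $\tilde w$ end below level $c$. So $\tilde w$ has at least as many $\wR$'s below level $c$ as $w$, and again $N_c(\tilde w)\ge N_c(w)$.

Thus every initial segment of $\tilde w$ that ends between two levels has at least as many $\wL$'s as that of $w$. Within each level, $w$ has its $\wL$'s as far to the right as possible, by \eqref{adm}. The inequality therefore holds for all initial segments, and $\tilde w\le w$. This completes the proof.

\end{document}
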